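\documentclass[12pt,twoside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NF}{\mathcal{S}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\fii}{\varphi}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A covering proof of rigidity for CIFS]{A covering proof of the
rigidity of limit sets of conformal iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E\subset\R^d$ be the limit set of a finite or infinite conformal
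iterated function system, and let $t$ be its Hausdorff dimension.
K\"aenm\"aki proved that if $\HH^t(E\cap M)>0$ for some $C^1$--submanifold
$M$ of dimension $0<l<d$, then $\overline E$ lies in an $l$--dimensional
affine subspace or sphere when $d\ge3$, and in an analytic curve when $d=2$.
We give a short proof in which a covering argument takes the place of
conformal measures and density theorems. The proof needs no separation
condition.
\end{abstract}

\maketitle

\section{Introduction}

The conformal iterated function systems of Mauldin and Urba\'nski \cite{mu}
are countable families of uniformly contracting conformal maps, all of which
send a fixed compact set into itself. Such a family determines a limit set
$E$, which need not be closed when the family is infinite. It is customary to
assume also bounded distortion, the open set condition, and some regularity
of the boundary of the compact set. These hypotheses serve to construct and
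control a natural measure on $E$, the conformal measure. We shall use neither
the hypotheses nor the measure.

For finitely many similitudes satisfying the open set condition, Mattila
\cite{ma} showed that $E$ either lies in an $l$--dimensional affine subspace
or meets each $l$--dimensional $C^1$--submanifold in an $\HH^t$--null set,
where $t=\dimh(E)$. K\"aenm\"aki \cite{k1} extended this to infinite
conformal systems, and his theorem is the subject of this note. His proof
obtains a conformal measure from the theory of \cite{mu}, finds an
approximate tangent plane by a density theorem, and magnifies $E$ at the point
of tangency. A second approach, for finite systems, is in \cite{k2}; it too
uses the conformal measure. The separation condition was removed by Farkas
\cite{far} for self-similar sets, and by Huang, Li and Velani \cite{hlv} in a
version for Gibbs measures of finite conformal systems. Related rigidity
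theorems are proved in \cite{mayu} and \cite{dsu}.

We keep the magnification from \cite{k1} and replace everything that precedes
it by one observation. If a set $A\subset E$ of positive measure missed a
piece of $E$ of definite relative size at infinitely many scales around each
of its points, then the missed pieces could be assembled into a subsystem of
dimension greater than $t$. The proof uses only the definition of Hausdorff
measure and the classical compactness of conformal maps. It also covers
infinite systems with arbitrary overlaps, a case we have not found in the
literature.

Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded domain. A map
$f\colon\Omega\to\R^d$ is \emph{conformal} if it is a holomorphic or
antiholomorphic injection ($d=2$), or the restriction of a M\"obius
transformation ($d\ge3$). By Liouville's theorem and its planar counterpart,
these are exactly the $1$--quasiconformal maps used in \cite{k1}; see
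\cite{res}. Let $I$ be a countable set with at least two elements. By a
\emph{conformal iterated function system} (CIFS) we mean a family of conformal
maps $\fii_i\colon\Omega\to\Omega$, $i\in I$, such that
\begin{itemize}
  \item[(1)] the maps $\fii_i$ have a common Lipschitz constant $s<1$;
  \item[(2)] there is a compact set $X\subset\Omega$ with non-empty interior
  such that $\fii_i(X)\subset X$ for all $i\in I$.
\end{itemize}
Every system considered in \cite{k1} is of this kind.

Write $I^*$ and $I^\infty$ for the sets of finite and infinite words over
$I$, write $\iii\jjj$ for concatenation, and let $\iii|_n$ consist of the
first $n$ letters of $\iii$. For $\iii=(i_1,\dots,i_n)$ put
$\fii_\iii=\fii_{i_1}\circ\dots\circ\fii_{i_n}$. The compact set
$X_\iii=\fii_\iii(X)$ is called a \emph{cylinder}, and
$0<\diam X_\iii\le s^n\diam X$. For $\iii\in I^\infty$ the cylinders
$X_{\iii|_n}$ decrease to a point $\pi(\iii)$. The \emph{limit set} is
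$E=\pi(I^\infty)$. Throughout, $t=\dimh(E)$, and $\HH^t$ is the Hausdorff outer
measure, defined on all subsets of $\R^d$.

We need two standard facts about conformal maps, and recall why they hold.
The first is that the family
\[
  \FF=\{f\colon\Omega\to\R^d \text{ conformal} :
  0\in f(X) \text{ and } \diam f(X)=1\}
\]
is \emph{compact} for locally uniform convergence of the maps and their first
derivatives. To see this, assume that $0\in\Omega$ and let $\NF$ consist of
the conformal maps $g$ with $g(0)=0$ and $|g'(0)|=1$. In the plane, $\NF$ is
compact by the theorems of Koebe, Montel and Hurwitz; see \cite{du}. If
$d\ge3$ and $J(x)=x/|x|^2$, then $J\circ g\circ J$ fixes $\infty$ and is a
similitude, so $\NF$ consists of the maps
\[
  x\mapsto O\,\frac{x-|x|^2b}{1-2\,b\cdot x+|b|^2|x|^2},
  \qquad O \text{ orthogonal},\quad b\in\R^d\setminus J(\Omega),
\]
and both parameters range over compact sets. In either case $\FF$ is the
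image of $\NF\times X$ under the continuous map
$(g,x)\mapsto(g-g(x))/\diam g(X)$.

The second fact is that there is $c>0$ for which
\begin{equation}\label{eq:lower}
  |\fii_\iii(x)-\fii_\iii(y)|\ge c\,\diam(X_\iii)\,|x-y|
  \qquad(\iii\in I^*,\ x,y\in X).
\end{equation}
Indeed, $|f(x)-f(y)|/|x-y|$ is bounded away from zero for $f\in\FF$ and
distinct $x,y\in X$. Otherwise compactness would yield a member of $\FF$ that
is not injective or has a critical point.

Finally, an $l$--dimensional linear subspace $V$ is an \emph{$l$--tangent
plane} of a set $A$ at $a\in A$ if $\dist(y-a,V)=o(|y-a|)$ as $y\to a$ in $A$.
A subset of an $l$--dimensional $C^1$--submanifold has such a plane at each of
its points.

\section{Main result}

We prove \cite[Theorem 2.1]{k1} under the assumptions (1) and (2) alone.

\begin{theorem}\label{thm:main}
  Let $E$ be the limit set of a CIFS, $t=\dimh(E)$ and $0<l<d$. Suppose that
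  $\HH^t(E\cap M)>0$ for some $l$--dimensional $C^1$--submanifold
  $M\subset\R^d$. If $d\ge3$, then $\overline E$ lies in an $l$--dimensional
  affine subspace or an $l$--dimensional sphere. If $d=2$, then $\overline E$
  lies in an analytic curve $f^{-1}(V)$, where $f\colon\Omega\to\R^2$ is
  conformal and $V$ is a line.
\end{theorem}

The curve $f^{-1}(V)$ is the one produced by the proof in \cite{k1}. It may
have several components, and Huang, Li and Velani \cite{hlv} pointed out that
this cannot be avoided; see the remark at the end.

There are three steps. The first is the usual lower bound for the dimension
of a strongly separated system \cite[Proposition 9.7]{f3}, read as an upper
bound for a sum. Reading it this way is the idea of Falconer's implicit method
\cite{f2}. We include a proof.

\begin{lemma}\label{lem:packing}
  If $W\subset I^*$ and the cylinders $X_\iii$, $\iii\in W$, are pairwise
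  disjoint, then $\sum_{\iii\in W}(c\diam X_\iii)^t\le1$.
\end{lemma}

\begin{proof}
  Since $c\diam X_\iii\le s$ by \eqref{eq:lower}, we may assume that $W$ is
  finite and has at least two elements. The limit set $K\subset E$ of
  $\{\fii_\iii:\iii\in W\}$ is the disjoint union of the compact pieces
  $\fii_\iii(K)$. Let $\gamma>0$ be the least distance between two pieces.

  Fix $u>t$. As $K$ is compact and $\HH^u(K)=0$, it is a union of finitely many
  sets $U_j$ with $\sum_j(\diam U_j)^u<\gamma^u$. Choose these with as few
  sets as possible. Each $U_j$ lies in a single piece. Those lying in
  $\fii_\iii(K)$ pull back under $\fii_\iii$ to a strictly shorter list of sets
  with union $K$. Hence, by minimality and \eqref{eq:lower},
  \[
    \gamma^u\le\sum_{U_j\subset\fii_\iii(K)}
    \bigl(\diam\fii_\iii^{-1}(U_j)\bigr)^u
    \le(c\diam X_\iii)^{-u}\sum_{U_j\subset\fii_\iii(K)}(\diam U_j)^u .
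  \]
  Multiplying by $(c\diam X_\iii)^u$ and summing over $W$ gives
  $\sum_{\iii\in W}(c\diam X_\iii)^u<1$. Now let $u\searrow t$.
\end{proof}

The second step finds a point at which the magnifications of a given set
become dense in $E$. It is modelled on the proof of Vitali's covering theorem
for Hausdorff measures \cite[Theorem 1.10]{f1}, but the selection is made among
the cylinders that \emph{miss} the set.

\begin{lemma}\label{lem:dense}
  If $A\subset E$ and $\HH^t(A)>0$, then there is $\iii\in I^\infty$ with
  $\pi(\iii)\in A$ such that, for each $\jjj\in I^*$, the cylinder
  $X_{\iii|_n\jjj}$ meets $A$ for all large $n$.
\end{lemma}

\begin{proof}
  Call a cylinder a \emph{gap} if it is disjoint from $A$. For $m=1,2,\dots$
  in turn, select a maximal family of gaps $Y$ with
  $2^{-m}<\diam Y/\diam X\le2^{1-m}$ that are disjoint from each other and from
  the gaps already selected. This gives a finite or infinite list $(Y_k)$ of
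  disjoint gaps such that every gap $Y$ meets some $Y_k$ with
  $\diam Y\le2\diam Y_k$.

  By Lemma \ref{lem:packing}, $\sum_k(\diam Y_k)^t<\infty$. For $C\in\N$, the
  points $x$ satisfying
  \begin{equation}\label{eq:near}
    \dist(x,Y_k)\le C\diam Y_k
  \end{equation}
  form a set of diameter at most $(2C+1)\diam Y_k$. Since the tails of the
  series tend to zero, the points that satisfy \eqref{eq:near} for infinitely
  many $k$ form an $\HH^t$--null set. So there is $a=\pi(\iii)\in A$ which, for
  each $C$, satisfies \eqref{eq:near} for only finitely many $k$.

  Fix $\jjj$ and suppose that $Y=X_{\iii|_n\jjj}$ is a gap. Choose $Y_k$
  meeting $Y$ with $\diam Y\le2\diam Y_k$. The cylinder $X_{\iii|_n}$ contains
  both $a$ and $Y=\fii_{\iii|_n}(X_\jjj)$, so \eqref{eq:lower} gives
  \[
    \dist(a,Y_k)\le\diam X_{\iii|_n}\le\frac{\diam Y}{c\diam X_\jjj}
    \le\frac{2}{c\diam X_\jjj}\,\diam Y_k .
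  \]
  Thus $k$ belongs to a finite set that does not depend on $n$. Each of these
  finitely many gaps has positive distance from $a$. The first inequality
  therefore bounds $\diam X_{\iii|_n}$ away from zero, and so bounds $n$ from
  above.
\end{proof}

The last step is the magnification of \cite{k1}, which now involves no
measure.

\begin{theorem}\label{thm:blowup}
  Suppose that $A\subset E$ has an $l$--tangent plane at each of its points and
  that $\HH^t(A)>0$. Then $\overline E\subset f^{-1}(V)$ for some conformal map
  $f\colon\Omega\to\R^d$ and some $l$--dimensional subspace $V$.
\end{theorem}

\begin{proof}
  Take $\iii$ from Lemma \ref{lem:dense}, and let $V$ be an $l$--tangent plane
  of $A$ at $a=\pi(\iii)$. Put $r_n=\diam X_{\iii|_n}$. The maps
  $f_n=(\fii_{\iii|_n}-a)/r_n$ belong to $\FF$, so a subsequence converges
  uniformly on $X$ to a conformal map $f$.

  Let $\jjj\in I^*$. For all large $n$ there is $x_n\in X_\jjj$ such that
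  $y_n=\fii_{\iii|_n}(x_n)\in A$. Since $|y_n-a|\le r_n\to0$, we have
  \[
    \dist\bigl(f_n(x_n),V\bigr)=\dist(y_n-a,V)/r_n\to0 .
  \]
  Any accumulation point of $(x_n)$ along the subsequence thus lies in
  $X_\jjj\cap f^{-1}(V)$. So the compact set $X\cap f^{-1}(V)$ meets every
  cylinder. As each point of $E$ lies in arbitrarily small cylinders, this set
  contains $\overline E$.
\end{proof}

Theorem \ref{thm:main} follows by taking $A=E\cap M$. For $d=2$ there is
nothing more to prove. For $d\ge3$ the map $f$ is M\"obius, so $f^{-1}(V)$ lies
in an $l$--dimensional affine subspace or sphere. \qed

\begin{remark}
  Let $d=2$. The compact set $f(\overline E)$ lies in finitely many disjoint
  segments of $V\cap f(\Omega)$. Hence $\overline E$ lies in finitely many
  disjoint analytic arcs, which is the form of the conclusion in \cite{hlv}.
  One arc suffices if $\overline E$ is connected.

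  Here is an instance of the observation in \cite{hlv} that one arc does not
  suffice in general, even under all the hypotheses of \cite{k1}. Let $\Omega$
  and $X$ be the open and closed discs about $1+i$ of radii $6/5$ and $11/10$,
  respectively. For small $\lambda>0$ put $\fii_1(z)=\sqrt{1+\lambda z^2}$ and
  $\fii_2(z)=i\fii_1(z)$. The map $z\mapsto z^2$ is injective on $\Omega$ and
  conjugates this system to $w\mapsto\pm(1+\lambda w)$. So $E$ consists of two
  Cantor sets of positive $\HH^t$--measure, one on the real axis and one on the
  imaginary axis. By the identity theorem, a connected analytic curve that
  contains the first stays in the real axis, and so misses the second.
\end{remark}

\end{document}
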